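\documentclass[12pt]{article}
\usepackage{amsmath,amscd,amssymb}
\usepackage{hyperref}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newenvironment{proof}{{\bf Proof}:}{\hfill$\square$\vskip 5mm}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{problem}[proposition]{Problem}
\newtheorem{construction}[proposition]{Construction}

\newcommand{\sr}{\rightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\parskip = 2mm
\begin{center}
{\bf\Large $(\Pi,\lambda)$-structures from a universe:\\[1mm] a short proof of existence and functoriality}

\vspace{3mm}

{Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Voevodsky obtained a $(\Pi,\lambda)$-structure on the C-system $CC(\C,p)$ from a pull-back square in a locally cartesian closed category $\C$, and proved that this construction is functorial. We derive both results from one universal property of a diagram with five objects. Base change, the boundary of a section and the homomorphism defined by a universe category functor all give morphisms of such diagrams. The compatibilities that have to be proved then become instances of a single uniqueness statement.
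\end{abstract}

\subsection{Introduction}

C-systems, defined by Voevodsky in \cite{Csubsystems}, are a reformulation of Cartmell's contextual categories \cite{Cartmell}. The rules for dependent products can be expressed on a C-system by the products of families of types of Cartmell and Streicher \cite{Streicher}, or by a $(\Pi,\lambda)$-structure. The two forms are equivalent \cite{Pi,PiI}. We work with the second one, and neither use nor reprove the equivalence.

A universe $p$ in a category $\C$ determines a C-system $CC(\C,p)$, and a functor of universe categories determines a homomorphism $H$ of such C-systems \cite{Cfromauniverse}. The main result of \cite{Pi} turns a pull-back square in a locally cartesian closed $\C$ into a $(\Pi,\lambda)$-structure on $CC(\C,p)$. The functoriality theorem of \cite{Pi} says that $H$ preserves these structures when the functor is compatible with the squares. We reprove the two results as Construction \ref{constr.main} and Theorem \ref{th.main}, with the same hypotheses and the same operations. Their later extension \cite{PiII} to squares that merely commute is included.

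The difficulty lies mostly in the functoriality, because a functor need not preserve the chosen pull-backs of $p$. The argument of \cite{Pi} passes through presheaves $D_p(-,V)$ built from the chosen pull-backs. It inserts comparison isomorphisms to obtain maps ${\bf\Phi}^2$ between these presheaves, derives from them morphisms $\chi$, proves the naturality of each of these, and then computes $H$ in their terms. In the published version \cite{PiII} the last step is brief, but it rests on a separate paper \cite{presheaves} that develops this apparatus in greater generality. These are the only proofs of the theorem known to us.

Here the apparatus is replaced by Lemma \ref{l.main}. We consider spans $X\leftarrow E\sr V$ whose left leg is presented as an \emph{arbitrary} pull-back of a morphism, and we allow this morphism and $V$ to vary. A universe category functor can be applied to such a diagram as it stands. The equations that define $H$ turn out to be the equations of a morphism of such diagrams. The functoriality then follows from the fact that two morphisms into a universal diagram coincide. No statement of \cite{Pi,presheaves,PiII} is used. From \cite{Cfromauniverse} we take only the constructions of $CC(\C,p)$ and $H$, which are needed to state the results and are recalled below.

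The universal property itself is not new. For fixed $p$ and $V$ it is that of a partial product in the sense of Dyckhoff and Tholen \cite{DT}. It appears in \cite{Pi} as the bijection $\eta$, and in \cite[Sec.~2]{Awodey} as a property of polynomial functors. Varying $p$ along a pull-back square is familiar from the theory of these functors \cite{GK}, and arguing by the uniqueness of morphisms into a final diagram of pull-backs is the method of Weber \cite{Weber}. The formulas of Construction \ref{constr.main} are Voevodsky's. Related constructions, which do not address $H$, are in \cite[Sec.~1.4]{KL}, \cite{Awodey} and \cite{HuaXu}. Our contribution is the observation that one notion of morphism covers base change, $\partial$ and $H$ together, and the proof that results from it.

As in \cite{Pi}, $f\circ g$ means ``first $f$, then $g$''. No step uses choice or the excluded middle.

\subsection{The C-systems $CC(\C,p)$ and their objects and sections}

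In a C-system, $Ob_1(\Gamma)$ is the set of objects $A$ with $l(A)=l(\Gamma)+1$ and $ft(A)=\Gamma$. The set $\wt{Ob}_1(\Gamma)$ consists of the sections $s$ of the projections $p_A:A\sr\Gamma$ of these objects, and one writes $\partial s=A$. For $f:\Gamma'\sr\Gamma$, the base change $f^*s$ is the section of $p_{f^*A}$ such that $f^*s\circ q(f,A)=f\circ s$. The sets $Ob_2(\Gamma)$ and $\wt{Ob}_2(\Gamma)$ are the disjoint unions, over $A\in Ob_1(\Gamma)$, of the sets $Ob_1(A)$ and $\wt{Ob}_1(A)$ respectively. On the summand indexed by $A$ the function $f^*$ is $q(f,A)^*$.

\begin{definition}\rm
\label{def.pilambda}
A \emph{pre-$(\Pi,\lambda)$-structure} consists of functions $\Pi$ and $\lambda$, given for every $\Gamma$ and commuting with all $f^*$, that make the squares
\begin{equation}
\label{sq.pilambda}
\begin{CD}
\wt{Ob}_2(\Gamma) @>\lambda>> \wt{Ob}_1(\Gamma)\\
@V\partial VV @VV\partial V\\
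Ob_2(\Gamma) @>\Pi>> Ob_1(\Gamma)
\end{CD}
\end{equation}
commute. It is a \emph{$(\Pi,\lambda)$-structure} if all these squares are pull-backs.
\end{definition}

A \emph{universe category} $(\C,p)$ has a final object $pt$, a morphism $p:\wt{U}\sr U$ and, for each $F:X\sr U$, a chosen pull-back $(X;F)$ of $p$ along $F$, with projections $p_F:(X;F)\sr X$ and $Q(F):(X;F)\sr\wt{U}$.

Each object $\Gamma$ of $CC(\C,p)$ has an underlying object $|\Gamma|$ of $\C$, called $int(\Gamma)$ in \cite{Cfromauniverse}. We identify the morphisms $\Gamma'\sr\Gamma$ with the morphisms $|\Gamma'|\sr|\Gamma|$. The object of length $0$ has underlying object $pt$. The elements of $Ob_1(\Gamma)$ are the pairs $A=(\Gamma,F)$ with $F:|\Gamma|\sr U$, and $|A|=(|\Gamma|;F)$, $p_A=p_F$. For $f:\Gamma'\sr\Gamma$ one has $f^*A=(\Gamma',f\circ F)$, and $q=q(f,A)$ is determined by
\begin{equation}
\label{eq.q}
q\circ p_A=p_{f^*A}\circ f,\qquad q\circ Q(F)=Q(f\circ F).
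\end{equation}

To treat objects and sections together we put $Ob_n^{U}=Ob_n$ and $Ob_n^{\wt{U}}=\wt{Ob}_n$. For $V=U$ or $\wt{U}$ define
$$u:Ob_1^V(\Gamma)\sr Hom(|\Gamma|,V)$$
by $u(\Gamma,F)=F$ on objects, and by $u(s)=s\circ Q(F)$ on sections with $\partial s=(\Gamma,F)$.

\begin{lemma}
\label{l.u}
The functions $u$ are bijections, and
\begin{equation}
\label{eq.u}
u(f^*x)=f\circ u(x),\qquad u(\partial s)=u(s)\circ p.
\end{equation}
\end{lemma}
\begin{proof}
For objects, the bijectivity and the first formula hold by definition. Since $(|\Gamma|;F)$ is a pull-back, $u$ identifies the sections of $p_F$ with the morphisms $t:|\Gamma|\sr\wt{U}$ such that $t\circ p=F$. This gives the bijectivity for sections and the second formula. Finally, by (\ref{eq.q}),
$$u(f^*s)=f^*s\circ Q(f\circ F)=f^*s\circ q\circ Q(F)=f\circ s\circ Q(F)=f\circ u(s).$$
\end{proof}

\subsection{Marked spans}

\begin{definition}\rm
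\label{def.span}
A \emph{marked span} $S$ in a category is a diagram
$$
\begin{CD}
V @<b<< E @>Q>> \wt{W}\\
@. @V\pi VV @VVwV\\
@. X @>F>> W
\end{CD}
$$
whose square is a pull-back. Its \emph{frame} is the pair $(w,V)$.

A \emph{frame morphism} $(w_1,V_1)\sr(w_2,V_2)$ is a triple $\beta=(\alpha,\wt{\alpha},v)$, where $v:V_1\sr V_2$ is any morphism, and $\alpha:W_1\sr W_2$, $\wt{\alpha}:\wt{W}_1\sr\wt{W}_2$ form a pull-back square with $w_1$ and $w_2$.

A \emph{morphism $S_1\sr S_2$ over $\beta$} is a pair $(g,k)$, with $g:X_1\sr X_2$ and $k:E_1\sr E_2$, that completes $\beta$ to a morphism of diagrams:
\begin{equation}
\label{eq.mor}
g\circ F_2=F_1\circ\alpha,\quad k\circ\pi_2=\pi_1\circ g,\quad k\circ Q_2=Q_1\circ\wt{\alpha},\quad k\circ b_2=b_1\circ v.
\end{equation}
We call $g$ the \emph{base} of the morphism.
\end{definition}

Frame morphisms and morphisms of marked spans compose componentwise. In particular, the base of a composition is the composition of the bases.

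Now let $(\C,p)$ be a locally cartesian closed universe category. For an object $V$ let
$$I_p(V)=\underline{Hom}_U(\wt{U},U\times V)$$
be the internal Hom-object in $\C/U$. Let $r:I_p(V)\sr U$ be its structure morphism, $ev:I_p(V)\times_U\wt{U}\sr U\times V$ the evaluation, and $e$ the $V$-component of $ev$. They form a marked span $G_p(V)$:
$$
\begin{CD}
V @<e<< I_p(V)\times_U\wt{U} @>pr_2>> \wt{U}\\
@. @Vpr_1VV @VVpV\\
@. I_p(V) @>r>> U
\end{CD}
$$
For $v:V_1\sr V_2$, the naturality of $ev$ says that $(I_p(v),I_p(v)\times Id)$ is a morphism $G_p(V_1)\sr G_p(V_2)$ over $(Id,Id,v)$.

\begin{lemma}
\label{l.main}
For every marked span $S$ in $\C$ and every frame morphism $\beta$ from the frame of $S$ to $(p,V)$ there is exactly one morphism $S\sr G_p(V)$ over $\beta$.
\end{lemma}
\begin{proof}
Write $S$ as in Definition \ref{def.span} and let $\beta=(\alpha,\wt{\alpha},v)$. Pasting the pull-back squares of $S$ and $\beta$ shows that $E$, with the projections $\pi$ and $Q\circ\wt{\alpha}$, is a product of $(X,F\circ\alpha)$ and $(\wt{U},p)$ in $\C/U$. The first equation in (\ref{eq.mor}) says that $g$ is a morphism over $U$. The next two say that $k=g\times Id$. The last one then says that $(g\times Id)\circ ev$ is the morphism $E\sr U\times V$ over $U$ with $V$-component $b\circ v$. By the definition of the internal Hom-object, exactly one $g$ has this property.
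\end{proof}

\subsection{The $(\Pi,\lambda)$-structure defined by a pull-back square}

Let $V$ be $U$ or $\wt{U}$, and let $x\in Ob_2^V(\Gamma)$. Thus $x\in Ob_1^V(A)$ for a unique $A=(\Gamma,F)$. Denote by $S(x)$ the marked span
$$
\begin{CD}
V @<u(x)<< |A| @>Q(F)>> \wt{U}\\
@. @Vp_AVV @VVpV\\
@. |\Gamma| @>F>> U
\end{CD}
$$
and by $\mu(x):|\Gamma|\sr I_p(V)$ the base of the unique morphism $S(x)\sr G_p(V)$ over the identity.

\begin{lemma}
\label{l.mu}
The functions $\mu:Ob_2^V(\Gamma)\sr Hom(|\Gamma|,I_p(V))$ are bijections, and
\begin{equation}
\label{eq.mu}
\mu(f^*x)=f\circ\mu(x),\qquad \mu(\partial s)=\mu(s)\circ I_p(p).
\end{equation}
\end{lemma}
\begin{proof}
Fix $g:|\Gamma|\sr I_p(V)$. By (\ref{eq.mor}), $\mu(x)=g$ holds if and only if there is $k$ with
$$F=g\circ r,\quad k\circ pr_1=p_A\circ g,\quad k\circ pr_2=Q(F),\quad u(x)=k\circ e.$$
The first equation determines $A$. The next two then have a unique solution $k$, and the last has a unique solution $x\in Ob_1^V(A)$ by Lemma \ref{l.u}. So $\mu$ is bijective.

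By (\ref{eq.q}) and (\ref{eq.u}), the pair $(f,q(f,A))$ is a morphism $S(f^*x)\sr S(x)$ over the identity. Its composition with $S(x)\sr G_p(V)$ has base $f\circ\mu(x)$, which is therefore $\mu(f^*x)$.

By (\ref{eq.u}), the pair $(Id,Id)$ is a morphism $S(s)\sr S(\partial s)$ over $(Id,Id,p)$. The compositions
$$S(s)\sr S(\partial s)\sr G_p(U),\qquad S(s)\sr G_p(\wt{U})\sr G_p(U)$$
both lie over $(Id,Id,p)$, so they are equal by Lemma \ref{l.main}. Their bases are $\mu(\partial s)$ and $\mu(s)\circ I_p(p)$.
\end{proof}

\begin{definition}\rm
\label{def.P}
A \emph{pre-$\Pi$-structure} on $p$ is a pair $(P,\wt{P})$ that makes the square
\begin{equation}
\label{sq.P}
\begin{CD}
I_p(\wt{U}) @>\wt{P}>> \wt{U}\\
@VI_p(p)VV @VVpV\\
I_p(U) @>P>> U
\end{CD}
\end{equation}
commute. It is a \emph{$\Pi$-structure} if the square is a pull-back.
\end{definition}

\begin{problem}
\label{prob.main}
Given a pre-$\Pi$-structure on the universe $p$ of a locally cartesian closed universe category, to construct a pre-$(\Pi,\lambda)$-structure on $CC(\C,p)$, in such a way that $\Pi$-structures give $(\Pi,\lambda)$-structures.
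\end{problem}

\begin{construction}\rm
\label{constr.main}
Since $u$ is bijective, we may define $\Pi$ and $\lambda$ by
\begin{equation}
\label{eq.def}
u(\Pi(T))=\mu(T)\circ P,\qquad u(\lambda(s))=\mu(s)\circ\wt{P}.
\end{equation}
They commute with $f^*$ by the first formulas of (\ref{eq.u}) and (\ref{eq.mu}). By the second formulas and (\ref{eq.def}), the bijections $\mu$ and $u$ identify the square (\ref{sq.pilambda}) with the image of (\ref{sq.P}) under $Hom(|\Gamma|,-)$. Hence (\ref{sq.pilambda}) commutes, and it is a pull-back when (\ref{sq.P}) is one.
\end{construction}

\subsection{Functoriality of the construction}

A \emph{universe category functor} $(\C,p)\sr(\C',p')$ consists of a functor $\Phi:\C\sr\C'$ and morphisms $\phi:\Phi(U)\sr U'$, $\wt{\phi}:\Phi(\wt{U})\sr\wt{U}'$. One requires that $\Phi(pt)$ is final, that $\Phi$ takes the chosen pull-backs of $p$ to pull-backs, and that $\phi,\wt{\phi}$ form a pull-back square with $\Phi(p)$ and $p'$.

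By \cite[Construction 4.7]{Cfromauniverse} these data define a homomorphism of C-systems
$$H:CC(\C,p)\sr CC(\C',p')$$
together with isomorphisms $\theta_\Gamma:\Phi(|\Gamma|)\sr|H(\Gamma)|$, whose inverses are called $\psi$ there. The definition is by induction on the length. In length $0$, $\theta$ is the unique morphism between two final objects. For $A=(\Gamma,F)$ one has $H(A)=(H(\Gamma),F')$, where $F'$ and $\theta_A$ are determined by
\begin{equation}
\label{eq.H}
\begin{gathered}
\theta_\Gamma\circ F'=\Phi(F)\circ\phi,\qquad
\theta_A\circ p_{H(A)}=\Phi(p_A)\circ\theta_\Gamma,\\
\theta_A\circ Q(F')=\Phi(Q(F))\circ\wt{\phi}.
\end{gathered}
\end{equation}
On a morphism $f:\Delta\sr\Gamma$, $H$ is determined by $\theta_\Delta\circ H(f)=\Phi(f)\circ\theta_\Gamma$.

From now on $(V,V',\phi_V)$ stands for either $(U,U',\phi)$ or $(\wt{U},\wt{U}',\wt{\phi})$. For every $\Gamma$ and $y\in Ob_1^V(\Gamma)$ we have
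\begin{equation}
\label{eq.Hu}
\theta_\Gamma\circ u(H(y))=\Phi(u(y))\circ\phi_V.
\end{equation}
For an object this is the first equation of (\ref{eq.H}). For a section $s$ of $p_A$ it follows from the third:
$$\theta_\Gamma\circ H(s)\circ Q(F')=\Phi(s)\circ\theta_A\circ Q(F')=\Phi(s\circ Q(F))\circ\wt{\phi}.$$

Every pull-back of $p$ is isomorphic to a chosen one. Therefore $\Phi$ takes marked spans with frame $(p,V)$ to marked spans with frame $(\Phi(p),\Phi(V))$, and it takes morphisms over the identity to morphisms over the identity. Moreover,
$$\beta_V=(\phi,\wt{\phi},\phi_V):(\Phi(p),\Phi(V))\sr(p',V')$$
is a frame morphism. When $\C$ and $\C'$ are locally cartesian closed, Lemma \ref{l.main} gives a unique morphism $\Phi(G_p(V))\sr G_{p'}(V')$ over $\beta_V$. We denote its base by
$$\xi_V:\Phi(I_p(V))\sr I_{p'}(V').$$
The morphisms $\xi_U$ and $\xi_{\wt{U}}$ are the $\xi_{\bf\Phi}$ and $\wt{\xi}_{\bf\Phi}$ of \cite{Pi}; see the appendix.

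\begin{theorem}
\label{th.main}
Let $(\Phi,\phi,\wt{\phi}):(\C,p)\sr(\C',p')$ be a universe category functor between locally cartesian closed universe categories. Let $(P,\wt{P})$ and $(P',\wt{P}')$ be $\Pi$-structures, or only pre-$\Pi$-structures, on $p$ and $p'$ such that
$$\xi_U\circ P'=\Phi(P)\circ\phi,\qquad \xi_{\wt{U}}\circ\wt{P}'=\Phi(\wt{P})\circ\wt{\phi}.$$
Then $H$ preserves the operations of Construction \ref{constr.main}: for all $\Gamma$, $T\in Ob_2(\Gamma)$ and $s\in\wt{Ob}_2(\Gamma)$,
$$\Pi'(H(T))=H(\Pi(T)),\qquad \lambda'(H(s))=H(\lambda(s)).$$
\end{theorem}
\begin{proof}
Let $x\in Ob_1^V(A)\subset Ob_2^V(\Gamma)$. The three equations (\ref{eq.H}), together with (\ref{eq.Hu}) for $A$ and $x$, are exactly the four equations (\ref{eq.mor}) which say that $(\theta_\Gamma,\theta_A)$ is a morphism $\Phi(S(x))\sr S(H(x))$ over $\beta_V$. We obtain a square of marked spans, in which each arrow is labelled by its base:
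$$
\begin{CD}
\Phi(S(x)) @>\theta_\Gamma>> S(H(x))\\
@V\Phi(\mu(x))VV @VV\mu(H(x))V\\
\Phi(G_p(V)) @>\xi_V>> G_{p'}(V')
\end{CD}
$$
The horizontal arrows lie over $\beta_V$ and the vertical ones over identities. By Lemma \ref{l.main} the square commutes, so
\begin{equation}
\label{eq.key}
\theta_\Gamma\circ\mu(H(x))=\Phi(\mu(x))\circ\xi_V.
\end{equation}
Write $(\Lambda,P_V)$ for $(\Pi,P)$ if $V=U$ and for $(\lambda,\wt{P})$ if $V=\wt{U}$, and similarly with primes. Then
\begin{align*}
\theta_\Gamma\circ u(\Lambda'(H(x)))
&=\theta_\Gamma\circ\mu(H(x))\circ P'_V &&\text{by (\ref{eq.def})}\\
&=\Phi(\mu(x))\circ\xi_V\circ P'_V &&\text{by (\ref{eq.key})}\\
&=\Phi(\mu(x)\circ P_V)\circ\phi_V &&\text{by the hypothesis}\\
&=\theta_\Gamma\circ u(H(\Lambda(x))) &&\text{by (\ref{eq.def}) and (\ref{eq.Hu}).}
\end{align*}
Since $\theta_\Gamma$ is invertible and $u$ is injective, $\Lambda'(H(x))=H(\Lambda(x))$.
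\end{proof}

\subsection{Appendix: agreement with the original definitions}

Nothing above depends on this appendix. It unfolds the definitions of \cite{Pi} to confirm that the operations and the hypotheses of Theorem \ref{th.main} are the ones considered there.

In \cite[Sec.~3]{Pi}, $D_p(X,V)$ is the set of pairs $d=(F,b)$ with $F:X\sr U$ and $b:(X;F)\sr V$. Such a pair and the chosen pull-back along $F$ form a marked span $\langle d\rangle$. The bijection $\eta:D_p(X,V)\sr Hom(X,I_p(V))$ is defined as the inverse of
$$g\mapsto(g\circ r,\ k_g\circ e),$$
where $k_g:(X;g\circ r)\sr I_p(V)\times_U\wt{U}$ has components $p_{g\circ r}\circ g$ and $Q(g\circ r)$. Thus $(g,k_g)$ is a morphism $\langle\eta^{-1}(g)\rangle\sr G_p(V)$ over the identity. In other words, $\eta(d)$ is the base of the unique morphism $\langle d\rangle\sr G_p(V)$ over the identity.

The functions $u_1,\wt{u}_1$ of \cite{Pi} are our $u$, and its $u_2,\wt{u}_2$ send $x$ to the pair $d$ with $\langle d\rangle=S(x)$. Hence $\mu(x)$ is $\eta(u_2(x))$ or $\eta(\wt{u}_2(x))$, and (\ref{eq.def}) defines the same $\Pi$ and $\lambda$ as \cite[Sec.~4 and 7]{Pi}.

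In \cite[Sec.~5]{Pi} one sets ${\bf\Phi}^2(F,b)=(\Phi(F)\circ\phi,\ \iota\circ\Phi(b))$, where $\iota$ is the isomorphism satisfying
$$\iota\circ\Phi(p_F)=p_{\Phi(F)\circ\phi},\qquad \iota\circ\Phi(Q(F))\circ\wt{\phi}=Q(\Phi(F)\circ\phi).$$
So $(Id,\iota^{-1})$ is a morphism $\Phi(\langle d\rangle)\sr\langle{\bf\Phi}^2(d)\rangle$ over $(\phi,\wt{\phi},Id)$. One then takes $d_0=\eta^{-1}(Id_{I_p(V)})$, sets $\chi(V)=\eta'({\bf\Phi}^2(d_0))$, and defines $\xi_{\bf\Phi}$ and $\wt{\xi}_{\bf\Phi}$ as $\chi(V)\circ I_{p'}(\phi_V)$ for $V=U$ and $V=\wt{U}$ \cite[Sec.~6]{Pi}.

The morphism $k_{Id}$ compares two pull-backs of $p$ along $r$, so $(Id,k_{Id}):\langle d_0\rangle\sr G_p(V)$ is invertible. The composition
$$\Phi(G_p(V))\sr\Phi(\langle d_0\rangle)\sr\langle{\bf\Phi}^2(d_0)\rangle\sr G_{p'}(\Phi(V))\sr G_{p'}(V')$$
lies over $\beta_V$, and its four factors have bases $Id$, $Id$, $\chi(V)$ and $I_{p'}(\phi_V)$. By Lemma \ref{l.main}, $\chi(V)\circ I_{p'}(\phi_V)=\xi_V$.

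\end{document}
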